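\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}{\par\medskip\refstepcounter{theorem}%
\noindent{\bf(\thetheorem)}\quad}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\newcommand{\St}{\mathit{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the strong $F$-regularity\\ of rings of $U_P$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a finite dimensional representation of a reductive group $G$ in
positive characteristic, such that $\Sym V$ has a good filtration. Hashimoto
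proved that the invariants of $\Sym V$ under the unipotent radical of a
parabolic subgroup form a strongly $F$-regular ring. We give a short proof
which constructs the splittings directly. It also proves his underlying
theorem on $G$-strong $F$-regularity, without the Gorenstein and graded
hypotheses.
\end{abstract}

\section{Introduction}

We work with a connected reductive group $G$ over an algebraically closed
field $k$ of characteristic $p>0$. Given a parabolic subgroup $P$ with
unipotent radical $U_P$, choose a maximal torus $T$ and a Borel subgroup
$B=TU$ inside $P$. The roots of $U$ are taken to be positive, and $B^-$ is the
opposite Borel subgroup. For a dominant weight $\lambda$, write
$\nabla(\lambda)=\ind_{B^-}^G\lambda$ for the dual Weyl module and
$\Delta(\lambda)$ for the Weyl module of highest weight $\lambda$. A
$G$-module $M$ is called {\em good} when $\Ext^1_G(\Delta(\lambda),M)$
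vanishes for all such $\lambda$. In countable dimension this amounts to having
a {\em good filtration}, that is, an exhaustive ascending filtration with dual
Weyl modules as factors.

Our purpose is to give a simple proof of the following result of Hashimoto
\cite[Corollary~5.5]{Ha12}.

\begin{trivlist}\item[\hskip\labelsep\bf Corollary~\ref{sym.cor}.]\it
If $V$ is a finite dimensional $G$-module whose symmetric algebra $S$ is good,
then $S^{U_P}$ is finitely generated, strongly $F$-regular, Gorenstein and
factorial.
\end{trivlist}

We deduce it from a general statement about Hashimoto's notions of
$G$-$F$-purity and $G$-strong $F$-regularity, which are recalled in
(\ref{def.par}).

\begin{trivlist}\item[\hskip\labelsep\bf Theorem~\ref{main.thm}.]\it
Let $S$ be a finitely generated $G$-algebra which is a strongly $F$-regular
domain and is $G$-$F$-pure. Then $S$ is $G$-strongly $F$-regular, and
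$S^{U_P}$ is finitely generated and strongly $F$-regular.
\end{trivlist}

For $S$ positively graded and Gorenstein, the first conclusion is the main
theorem of \cite{Ha12} (Theorem~4.12 there, Corollary~\ref{gor.cor} below).
The second conclusion improves \cite[Proposition~5.4]{Ha12}, where
$F$-rationality of $S^{U_P}$ is obtained under the same additional hypotheses.

For a good symmetric algebra $S$, Hashimoto had shown earlier that $S^G$ is
strongly $F$-regular \cite{Ha01} and that $S^U$ is $F$-pure \cite{Ha11}. His
results have since been applied by L\H{o}rincz \cite{Lo} to collapsings of
homogeneous bundles. The only previous proof of Corollary~\ref{sym.cor} that
we know is the one in \cite{Ha12}, which has three stages. First, $G$-strong
$F$-regularity is obtained from duality for graded Gorenstein rings. Next this
is applied to $S\otimes k[G]^U$ in order to reach $S^U$, so one has to know
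that $k[G]^U$ is strongly $F$-regular, Gorenstein and $G$-$F$-pure (for simply
connected $G$). Finally, Donkin's theorems on $U_P$-invariants, the
Popov--Grosshans degeneration and the deformation of $F$-rationality show that
$S^{U_P}$ is $F$-rational, and factoriality turns this into strong
$F$-regularity.

We replace the three stages by one construction. Given $0\ne c\in S^{U_P}$,
take a map $\varphi:S\to S$, linear over the $p^r$th powers, with
$\varphi(c)=1$. The orbit map $h\mapsto h\varphi$ on $U_P$ gives a function on
the big cell of $G$. Clearing its denominator produces an {\em equivariant}
operator with coefficients in a Steinberg module. We compose this operator
with the splitting given by $G$-$F$-purity and restrict to invariants.

The idea of splitting Frobenius after tensoring with a Steinberg module is
Hashimoto's \cite{Ha01}. Composing a differential operator that sends $c$ to
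$1$ with a Frobenius splitting is how K.~E.~Smith \cite{KS} proves that
$D$-simple $F$-split rings are strongly $F$-regular, and our argument is an
equivariant form of hers. No result of \cite{Ha01,Ha11,Ha12} is assumed.

Section~2 fixes definitions and lists the standard theorems that we quote.
Section~3 contains two lemmas on Steinberg modules, and Section~4 proves
Theorem~\ref{main.thm}. In Section~5 we verify its hypothesis for good
symmetric algebras.

\section{Preliminaries}

\para
Let $\Gamma$ be the simply connected cover of $[G,G]$. Passing from $G$ to
$\rad G\times\Gamma$ preserves dual Weyl modules, and changes neither
$U_P$-invariants nor homomorphisms between $G$-modules. We make this
replacement once and for all, so that the half sum $\rho$ of the positive
roots is a weight. The Steinberg modules are $\St_e=\nabla((p^e-1)\rho)$ for
$e\geq1$.

From now on $H=U_P$, and $L$ is the Levi subgroup of $P$ containing $T$. With
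$U_L=U\cap L$ we have $U=H\rtimes U_L$. The $e$th Frobenius kernel of a group
$K$ is written $K_e$. The $e$th Frobenius twist of a $G$-module $M$ is written
$M^{(e)}$; the kernel $G_e$ acts trivially on it. If $S$ is a domain, we use
the Frobenius map to identify $S^{(e)}$ with the subring of $p^e$th powers in
$S$.

\para\label{def.par}
A finitely generated domain $S$ over $k$ is {\em strongly $F$-regular} if for
every $c\neq0$ in $S$ there are $e\geq1$ and an $S^{(e)}$-linear map
$S\to S^{(e)}$ sending $c$ to $1$.

Suppose that $S$ is also a $G$-algebra. It is {\em $G$-$F$-pure} if for some
$e\geq1$ there is a $(G,S^{(e)})$-linear map
\begin{equation}\label{psi.eq}
\Psi_e:\St_e\otimes S\to\St_e\otimes S^{(e)}
\quad\text{with}\quad \Psi_e(x\otimes1)=x\otimes1\quad(x\in\St_e).
\end{equation}
It is {\em $G$-strongly $F$-regular} if for every $c\ne0$ in $S^G$ there are
$e\geq1$ and a $(G,S^{(e)})$-linear map $\St_e\otimes S\to\St_e\otimes
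S^{(e)}$ sending $x\otimes c$ to $x\otimes1$ for all $x$. These are the
definitions of \cite[Section~4]{Ha12}, except that the last one is made there
only for graded $S$ and homogeneous $c$.

\para\label{rep.par}
We use the following facts from Jantzen's book \cite{J}.
\begin{description}
\item[(a)] A $U$-fixed vector of dominant weight $\lambda$ in a $G$-module $M$
is the image of the highest weight generator of $\Delta(\lambda)$ under a
$G$-linear map $\Delta(\lambda)\to M$ (II.2.13).
\item[(b)] $\St_e\cong\Delta((p^e-1)\rho)$. This module is simple over $G_e$,
and $\St_e^{U_e}=\St_e^U$ is its highest weight line (II.3.10, II.3.18).
\item[(c)] (Andersen, Haboush)
$\St_e\otimes\nabla(\lambda)^{(e)}\cong\nabla((p^e-1)\rho+p^e\lambda)$ for
dominant $\lambda$ (II.3.19).
\item[(d)] If $M'$ is a good submodule of a finite dimensional $G$-module $M$,
then $M$ is good if and only if $M/M'$ is good (II.4.16, II.4.17).
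\item[(e)] (Wang, Donkin, Mathieu \cite{Ma}) The tensor product of two finite
dimensional good modules is good (II.4.21).
\end{description}

\para\label{ring.par}
Three more theorems are quoted. They translate a hypothesis and supply the
finite generation and the Gorenstein property. They do not enter the
construction of the splittings.
\begin{description}
\item[(f)] A finitely generated $k$-algebra which is Gorenstein and
$F$-rational is normal and strongly $F$-regular. One which is strongly
$F$-regular is Cohen--Macaulay (\cite[(3.1)]{HH89},
\cite[(4.2), (4.7)]{HH94}).
\item[(g)] A finitely generated $k$-algebra which is a Cohen--Macaulay UFD is
Gorenstein \cite{Mu}.
\item[(h)] A commutative $G$-algebra $A$ is finitely generated if and only if
$A^U$ is \cite[Theorem~9]{Gr}.
\end{description}

\section{The Steinberg module as a $U_P$-module}

The first lemma rests on the familiar fact that the Steinberg modules,
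restricted to the big cell, exhaust $k[U]$; compare \cite{CPS}. Its second
part is known. It goes back to Haboush's proof of geometric reductivity
\cite{Hab}, and a version of it is \cite[Lemma~4.2]{Ha12}.

\begin{lemma}\label{orbit.lem}
Let $K$ be $H$ or $G$. Let $W$ be a finite dimensional $K$-module, and
$\eps:W\to k$ a nonzero $K$-linear map to the trivial module. For all large
$e$, the map $\id\otimes\eps:\St_e\otimes W\to\St_e$ has the following
property.
\begin{description}
\item[(i)] If $K=H$, it is nonzero on some $\xi\in(\St_e\otimes W)^H$.
\item[(ii)] If $K=G$, it has a $G$-linear section.
\end{description}
\end{lemma}

\begin{proof}
Recall that $\nabla(\lambda)$ consists of the $f\in k[G]$ with
$f(gb)=\lambda(b)^{-1}f(g)$ for $b\in B^-$, and that $G$ acts by left
translation. Let $\delta\in\nabla(\rho)$ be a highest weight vector. If
$\dot w$ represents an element $w$ of the Weyl group, then
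\[
\rho(t)\delta(\dot w)=\delta(t^{-1}\dot w)=(w\rho)(t)\delta(\dot w)
\qquad(t\in T),
\]
so $\delta(\dot w)=0$ for $w\neq1$. By the Bruhat decomposition
$G=\bigcup U\dot wB^-$, the locus $\delta\ne0$ is the big cell $\Omega=UB^-$.
Thus $k[\Omega]=k[G][1/\delta]$.

{\bf(i)} Choose $m\in W$ with $\eps(m)=1$. Multiplication identifies $\Omega$
with $H\times U_L\times B^-$, so there is a morphism
\[
\eta:\Omega\to W,\qquad \eta(hub)=hm\qquad(h\in H,\ u\in U_L,\ b\in B^-).
\]
For all large $e$, the product $\xi=\delta^{p^e-1}\eta$ extends to a morphism
$G\to W$. The identities
\[
\xi(gb)=\rho(b)^{1-p^e}\xi(g),\qquad \xi(hg)=h\,\xi(g)
\qquad(b\in B^-,\ h\in H)
\]
hold for $g\in\Omega$, hence for all $g\in G$. The first says that
$\xi\in\St_e\otimes W$, and the second that $\xi$ is $H$-invariant. Finally,
$\eps(\xi(1))=\delta(1)^{p^e-1}\neq0$.

{\bf(ii)} Apply (i) with $P=B$. Then $v=(\id\otimes\eps)(\xi)$ is nonzero and
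$U$-fixed, so it is a highest weight vector of $\St_e$. Replace $\xi$ by its
component of weight $(p^e-1)\rho$, which is still $U$-fixed and still maps to
$v$. By (a) and (b), there is a $G$-linear map $\St_e\to\St_e\otimes W$ with
$v\mapsto\xi$. It is a section, because $v$ generates $\St_e$.
\end{proof}

The second lemma will let us restrict a splitting to the invariants. Its proof
is in the spirit of S.~D.~Smith's theorem \cite{SS} on the $U_P$-fixed vectors
of a simple module.

\begin{lemma}\label{inv.lem}
For every $G$-module $M$ and every $e\geq1$,
\[
(\St_e\otimes M^{(e)})^H=\St_e^H\otimes(M^{(e)})^H.
\]
\end{lemma}

\begin{proof}
Put $E=\St_e^{H_e}$. This is a $P$-submodule, since $H_e$ is normal in $P$. As
$H_e$ acts trivially on $M^{(e)}$, the left hand side equals
$(E\otimes M^{(e)})^H$. It is therefore enough to show that $H$ acts trivially
on $E$.

Let $Z$ be the connected center of $L$. Each nonzero $Z$-weight space of $E$
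is $L$-stable, and so contains a nonzero $U_L$-fixed vector. That vector is
fixed by $U_e=H_e\rtimes(U_L)_e$, so it spans the highest weight line by (b).
Hence $E$ has only one $Z$-weight. Thus $Z$ acts on $E$ by scalars, and the
commutator group $[Z,H]$ acts trivially. But $[Z,H]=H$, because no root of $H$
is trivial on $Z$.
\end{proof}

\section{The main result}

As in \cite[Lemma~4.8]{Ha12}, the splittings (\ref{psi.eq}) can be iterated.

\begin{lemma}\label{iterate.lem}
If $S$ is $G$-$F$-pure, then a map $\Psi_e$ as in {\rm(\ref{psi.eq})} exists
for arbitrarily large $e$.
\end{lemma}

\begin{proof}
By (c), $\St_{a+b}\cong\St_a\otimes\St_b^{(a)}$. Suppose that $\Psi_a$ and
$\Psi_b$ exist. Applying $\Psi_a$ to the two outer factors, and then the twist
$\Psi_b^{(a)}$ to the last two factors, we get
\[
\St_a\otimes\St_b^{(a)}\otimes S\to
\St_a\otimes\St_b^{(a)}\otimes S^{(a)}\to
\St_a\otimes\St_b^{(a)}\otimes S^{(a+b)}.
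\]
The composite serves as $\Psi_{a+b}$.
\end{proof}

\begin{theorem}\label{main.thm}
Let $S$ be a finitely generated $G$-algebra which is a strongly $F$-regular
domain and is $G$-$F$-pure. Then $S$ is $G$-strongly $F$-regular, and
$S^{U_P}$ is finitely generated and strongly $F$-regular.
\end{theorem}

\begin{proof}
Put $A=S^H$. Since $A^{U_L}=S^U$, fact (h), applied first to $G$ and then to
$L$, shows that $A$ is finitely generated.

Let $K$ be $G$ or $H$, and let $0\neq c\in S^K$. Choose $r\geq 1$ and
$\varphi\in\Hom_{S^{(r)}}(S,S^{(r)})$ with $\varphi(c)=1$. Conjugation makes
this space of maps a rational $G$-module: it embeds in $M^*\otimes S^{(r)}$,
where $M$ is a finite dimensional $G$-submodule generating $S$ as an
$S^{(r)}$-module. So the $K$-translates of $\varphi$ span a finite dimensional
$K$-module $W$. Every translate sends $c$ to $1$, so evaluation at $c$ is a
nonzero $K$-linear map $\eps:W\to k$.

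By Lemma~\ref{iterate.lem}, we can choose $e\geq r$ such that $\Psi_e$ exists
and Lemma~\ref{orbit.lem} applies to $\eps$. Define
\[
\Theta:\St_e\otimes W\otimes S\to\St_e\otimes S^{(e)},\qquad
\Theta(x\otimes\psi\otimes s)=\Psi_e(x\otimes\psi(s)).
\]
This map is $K$-linear. It is $S^{(e)}$-linear in the last factor, because
$S^{(e)}\subset S^{(r)}$. Moreover,
\begin{equation}\label{theta.eq}
\Theta(\xi\otimes c)=(\id\otimes\eps)(\xi)\otimes1
\qquad(\xi\in\St_e\otimes W).
\end{equation}

If $K=G$, let $\gamma$ be the section from Lemma~\ref{orbit.lem}(ii). The
$(G,S^{(e)})$-linear map $x\otimes s\mapsto\Theta(\gamma(x)\otimes s)$ sends
$x\otimes c$ to $x\otimes1$, by (\ref{theta.eq}). Thus $S$ is $G$-strongly
$F$-regular.

If $K=H$, let $\xi$ be the invariant from Lemma~\ref{orbit.lem}(i), and choose
a linear form $\ell$ on $\St_e$ taking the value $1$ on
$(\id\otimes\eps)(\xi)$. For $a\in A$, Lemma~\ref{inv.lem} gives
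\[
\Theta(\xi\otimes a)\in(\St_e\otimes S^{(e)})^H=\St_e^H\otimes A^{(e)}.
\]
Hence $a\mapsto(\ell\otimes\id)\,\Theta(\xi\otimes a)$ is an $A^{(e)}$-linear
map $A\to A^{(e)}$. It sends $c$ to $1$, by (\ref{theta.eq}). Thus $A$ is
strongly $F$-regular.
\end{proof}

\begin{corollary}[{\cite[Theorem~4.12]{Ha12}}]\label{gor.cor}
Let $S=\bigoplus_{n\geq0}S_n$ be a finitely generated graded $G$-algebra with
$S_0=k$. If $S$ is Gorenstein, $F$-rational and $G$-$F$-pure, then it is a
$G$-strongly $F$-regular domain.
\end{corollary}

\begin{proof}
By (f), $S$ is normal and strongly $F$-regular. Its spectrum is connected
because $S_0=k$, so $S$ is a domain and Theorem~\ref{main.thm} applies.
\end{proof}

\section{Symmetric algebras with good filtrations}

The next proposition is due to Hashimoto; see the proof of
\cite[Theorem~6]{Ha01}, and \cite[Lemma~2]{Ha11}. We prove it in full, so that
Corollary~\ref{sym.cor} does not depend on those papers.

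\begin{proposition}\label{pure.prop}
If $V$ is a finite dimensional $G$-module and $S=\Sym V$ is good, then $S$ is
$G$-$F$-pure.
\end{proposition}

\begin{proof}
Write $\St=\St_1$. Let $x_1,\dots,x_n$ be a basis of $V$, let $J$ be the
$G$-stable ideal $(x_1^p,\dots,x_n^p)$, and put $\bar S=S/J$. Each graded
piece $S_d$ is good, being a direct summand of $S$. We first show that
$\St\otimes J_d$ is good for every $d$.

Let $\mathcal C$ be the class of finite dimensional $G$-modules $M$ such that
$\St\otimes X^{(1)}\otimes M$ is good for all finite dimensional good $X$. By
(c) and (e), it contains the finite dimensional good modules. By (d), it is
closed under extensions and under cokernels of injections. By (e), it is
closed under $M\mapsto (S_j)^{(1)}\otimes M$ for every $j$.

We claim that $J_d$ and $\bar S_d$ lie in $\mathcal C$, and argue by induction
on $d$. Multiplication gives isomorphisms of $G$-modules
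\[
(S_j)^{(1)}\otimes\bar S\cong J^j/J^{j+1},
\]
since the monomials $x^{pa+b}$ with $|a|=j$ and $0\leq b_i<p$ form a basis of
the right hand side. So $J_d$ has a filtration with factors
$(S_j)^{(1)}\otimes\bar S_{d-pj}$ for $1\leq j\leq d/p$. These lie in
$\mathcal C$ by induction. Hence so does $J_d$, and then so does
$\bar S_d=S_d/J_d$. This proves the claim. Taking $X=k$, we see that
$\St\otimes J_d$ is good.

Now put $N=n(p-1)$. The monomials $x^b$ with $0\leq b_i<p$ form a basis of $S$
over $S^{(1)}$. Let $\sigma:S\to S^{(1)}$ take the coefficient of
$(x_1\cdots x_n)^{p-1}$. All other basis elements have degree less than $N$.
So $k\sigma$ is the space of all $S^{(1)}$-linear maps $S\to S^{(1)}\subset S$
that lower degrees by $N$, and it is therefore $G$-stable. We obtain an exact
sequence of $G$-modules
\[
0\to J_N\otimes k\sigma\to S_N\otimes k\sigma\xrightarrow{\ \eps\ }k\to0,
\qquad \eps(f\otimes\sigma)=\sigma(f).
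\]
Twisting by a character preserves goodness, so
$\St\otimes J_N\otimes k\sigma$ is good. Since $\St$ is a Weyl module,
$\Ext^1_G(\St,\St\otimes J_N\otimes k\sigma)=0$. Hence $\id_{\St}\otimes\eps$
has a $G$-linear section $\gamma$. Define $\Psi_1$ as the composite
\[
\St\otimes S\xrightarrow{\ \gamma\otimes\id\ }
\St\otimes S_N\otimes k\sigma\otimes S\longrightarrow\St\otimes S^{(1)},
\]
where the second map is
$x\otimes f\otimes\sigma\otimes s\mapsto x\otimes\sigma(fs)$. Then $\Psi_1$ is
$(G,S^{(1)})$-linear, and $\Psi_1(x\otimes1)=x\otimes1$ for all $x$.
\end{proof}

\begin{corollary}[{\cite[Corollary~5.5]{Ha12}}]\label{sym.cor}
If $V$ is a finite dimensional $G$-module whose symmetric algebra $S$ is good,
then $S^{U_P}$ is finitely generated, strongly $F$-regular, Gorenstein and
factorial.
\end{corollary}

\begin{proof}
The polynomial ring $S$ is strongly $F$-regular, since a nonzero $c$ belongs
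to a basis of $S$ over $S^{(e)}$ once $p^e>\deg c$. By
Proposition~\ref{pure.prop} and Theorem~\ref{main.thm}, $A=S^H$ is finitely
generated and strongly $F$-regular.

Let $f\in S$ be a prime factor of a nonzero $a\in A$. The connected group $H$
permutes the finitely many lines spanned by prime factors of $a$, so it
stabilizes $kf$. As $H$ is unipotent, $f\in A$. Moreover $fS\cap A=fA$, so $f$
is prime in $A$. Thus $A$ is a UFD. It is Cohen--Macaulay by (f), and
therefore Gorenstein by (g).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CPS}
E.~Cline, B.~Parshall and L.~Scott,
Cohomology, hyperalgebras, and representations,
{\em J. Algebra} {\bf 63} (1980), 98--123.

\bibitem{Gr}
F.~D.~Grosshans,
Contractions of the actions of reductive algebraic groups in arbitrary
characteristic,
{\em Invent. Math.} {\bf 107} (1992), 127--133.

\bibitem{Hab}
W.~J.~Haboush,
Reductive groups are geometrically reductive,
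{\em Ann. of Math.} (2) {\bf 102} (1975), 67--83.

\bibitem{Ha01}
M.~Hashimoto,
Good filtrations of symmetric algebras and strong $F$-regularity of invariant
subrings,
{\em Math. Z.} {\bf 236} (2001), 605--623.

\bibitem{Ha11}
M.~Hashimoto,
Good filtrations and $F$-purity of invariant subrings,
{\em J. Math. Soc. Japan} {\bf 63} (2011), 815--818; arXiv:0910.0081.

\bibitem{Ha12}
M.~Hashimoto,
Good filtrations and strong $F$-regularity of the ring of $U_P$-invariants,
{\em J. Algebra} {\bf 370} (2012), 198--220. Numbering refers to
arXiv:1010.1606.

\bibitem{HH89}
M.~Hochster and C.~Huneke,
Tight closure and strong $F$-regularity,
{\em M\'em. Soc. Math. France} {\bf 38} (1989), 119--133.

\bibitem{HH94}
M.~Hochster and C.~Huneke,
$F$-regularity, test elements, and smooth base change,
{\em Trans. Amer. Math. Soc.} {\bf 346} (1994), 1--62.

\bibitem{J}
J.~C.~Jantzen,
{\em Representations of Algebraic Groups}, 2nd ed.,
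Amer. Math. Soc., 2003.

\bibitem{Lo}
A.~C.~L\H{o}rincz,
On the collapsing of homogeneous bundles in arbitrary characteristic,
arXiv:2008.08270.

\bibitem{Ma}
O.~Mathieu,
Filtrations of $G$-modules,
{\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 23} (1990), 625--644.

\bibitem{Mu}
M.~P.~Murthy,
A note on factorial rings,
{\em Arch. Math.} {\bf 15} (1964), 418--420.

\bibitem{KS}
K.~E.~Smith,
The $D$-module structure of $F$-split rings,
{\em Math. Res. Lett.} {\bf 2} (1995), 377--386.

\bibitem{SS}
S.~D.~Smith,
Irreducible modules and parabolic subgroups,
{\em J. Algebra} {\bf 75} (1982), 286--289.

\end{thebibliography}

\end{document}
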